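\documentclass[12pt]{article}

\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\rr}{\mathsf{r}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
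\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}

\title{Gaplessness and quantized transport of Kelvin waves\\ along arbitrary coastlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On the plane, the linear rotating shallow water equations have a frequency gap, which a straight wall fills with Kelvin waves. We consider these equations on an arbitrary open set, with variable depth and no regularizing viscosity. They are not elliptic, but the Coriolis term is locally compact relative to them, whatever the boundary looks like. The system and its time reverse therefore have a relative index. We use it to prove that the gap is filled whenever the sea contains arbitrarily large discs and the land contains arbitrarily large continua. If the sea contains a sector, and is bounded for instance by any Jordan curve through infinity, then the energy flux along the coast is exactly $1/2\pi$ per unit frequency, and the gap is filled by absolutely continuous spectrum.
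\end{abstract}

\subsection*{Introduction}

A layer of fluid of constant depth, covering a plane with Coriolis parameter $f>0$, has no free oscillations with frequency in $(0,f)$. Kelvin found that a straight wall supports a wave at each of the missing frequencies, and that all these waves travel with the wall on their right \cite{Thomson}. In 2017, the analogous waves at the equator were related to a Chern number \cite{DMV}. Since then it has been expected that the coastal Kelvin wave is also forced by an index theorem, so that no deformation of the coast can reflect it or localize it.

The classical results on bent coasts are either explicit or perturbative. They cover corners and wedges \cite{Buchwald,PW}, small random deviations from a line \cite{MT}, and coasts of small curvature \cite{Clarke}. Robust propagation in more complicated basins has been seen in the laboratory \cite{Ren}.

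The topological explanation has proved difficult, because the equations are not elliptic and their bands have no Chern numbers. A common remedy is to add an odd viscosity. The number of edge modes then depends on the additional boundary conditions which this requires, and need not match the Chern number \cite{TDV,GJT,TT,GT}. Tauber, Delplace and Venaille \cite{TDV} concluded that coastal Kelvin waves are protected in a weaker sense than equatorial ones, and left the existence of an index theorem at a sharp boundary as an open question. For a straight coast, Venaille and Delplace \cite{VD} related the Kelvin branch to a degeneracy of the symbol over a sloping bottom, and predicted its stability under changes of the coastline. The recent general theorems for continuum boundary problems \cite{KS,Bal26} concern half-planes, and those for curved boundaries \cite{LT,KLT,DZ,MS} concern elliptic or lattice operators. A closer comparison is made in Section \ref{sec:comparison}.

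We prove such an index theorem for Kelvin's own problem, the inviscid equations with an impermeable wall, and we prove the predicted stability. On \emph{any} open set, a spectral gap inside the bulk gap has length $O(1/R)$ once the sea contains a disc of radius $R$ and the land contains a continuum of diameter $R$ (Theorem \ref{thm:gap}). This order is optimal, and letting $R\to\infty$ gives gaplessness (Corollary \ref{cor:gapless}). The land may be as thin as a slit. If the sea contains a sector, the energy flux through a section running from the coast into the sector is exactly $1/2\pi$ per unit frequency, and the absolutely continuous spectrum covers the bulk gap (Theorem \ref{thm:flux}). This applies to every Jordan coastline, rectifiable or not, and the depth may vary.

The strategy is that of the coarse geometric gap-filling theorems for Landau operators \cite{LT,KLT}. In particular, we use the technique of Kubota, Ludewig and Thiang \cite{KLT} of taking the index of a spectral function which is a projection only far from the boundary. Those arguments need a locally compact resolvent, which is absent here. We replace it by the observation that the Coriolis term is a div--curl product (Lemma \ref{lem:divcurl}). The spectral functions of the system and of its time reverse then differ by a locally compact operator. Two further steps remove the regularity of the coast. A magnetic flux can be spread along any large continuum of land (Prop.\ \ref{prop:land}), and the flux operator is trace class if the section is smooth in a conformal coordinate (Prop.\ \ref{prop:trace}).

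\section{Background and warm-up}

This section defines the operator and carries out the only two explicit computations on which the proofs depend. One is on the half-plane and fixes a sign. The other is on the plane and supplies a non-zero integer.

\subsection{The shallow water operator}

Let $\Omega\subset\RR^2=\CC$ be an open set, the \emph{sea}. Its complement is the \emph{land}. \emph{Throughout, the depth $h$ and the Coriolis parameter $f$ are bounded continuous real functions on $\RR^2$, with $\inf h>0$.} We put $c=\sup\sqrt h$ and $q=f/h$. With gravity equal to $1$, the elevation $\eta$ and the velocity $\mathbf u$ satisfy
\[
\partial_t\eta+\dv(h\mathbf u)=0,\qquad \partial_t\mathbf u+f\mathbf u^\perp+\nabla\eta=0,\qquad \mathbf u^\perp=(-u_2,u_1),
\]
and no fluid crosses $\partial\Omega$. Set $v=\sqrt h\,\mathbf u$, $j=h\mathbf u$ and $\psi=(\eta,v)\in L^2(\Omega;\CC^3)$. The equations become $i\partial_t\psi=A\psi$, where
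\[
A=\begin{pmatrix}0&D^*\\ D&f\sigma\end{pmatrix},\qquad D=-i\sqrt h\,\nabla,\qquad \sigma=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]
Here $D$ has domain $H^1(\Omega)$, and $A$ is self-adjoint on $H^1(\Omega)\oplus{\rm Dom}(D^*)$. The condition $v\in{\rm Dom}(D^*)$ is the weak form of impermeability: $\dv j\in L^2(\Omega)$ and
\begin{equation}\label{eqn:wall}
\int_\Omega j\cdot\nabla\phi=-\int_\Omega(\dv j)\,\phi,\qquad \phi\in H^1(\Omega).
\end{equation}
Multiplication by $\phi\in W^{1,\infty}(\Omega)$ preserves ${\rm Dom}(A)$, and
\begin{equation}\label{eqn:commutator}
[A,\phi]=-i\sqrt h\begin{pmatrix}0&\nabla\phi^{T}\\ \nabla\phi&0\end{pmatrix},\qquad \|[A,\phi]\|\le c\,\|\nabla\phi\|_{L^\infty(\Omega)}.
\end{equation}
Two such operators $A,A'$ \emph{agree} on an open set if it lies in both seas and their coefficients coincide there. If $\phi\in W^{1,\infty}(\RR^2)$ is supported in that set, then $\phi$ maps ${\rm Dom}(A')$ to ${\rm Dom}(A)$, and $A\phi-\phi A'$ is again given by Eq.\ \eqref{eqn:commutator}.

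The \emph{time reverse} $\tilde A$ is obtained by changing $f$ to $-f$. We have $\tilde A=\Theta A\Theta$ for the antiunitary involution $\Theta(\eta,v)=(\bar\eta,-\bar v)$, so $A$ and $\tilde A$ have the same spectrum.

\subsection{Flux of the Kelvin wave}\label{sec:Kelvin}

Let $J\subset(0,\infty)$ be a compact interval, $E=1_J(A)$, and $\Lambda\colon\Omega\to[0,1]$ a smooth function. The \emph{flux operator} on $\Ran E$ is
\[
\Gamma=i[AE,E\Lambda E].
\]
It gives the rate at which energy passes from $\{\Lambda=0\}$ to $\{\Lambda=1\}$. If multiplication by $\Lambda$ preserves $H^1(\Omega)$, then Eq.\ \eqref{eqn:wall} gives
\begin{equation}\label{eqn:flux.form}
\langle\psi,\Gamma\psi'\rangle=\int_\Omega\nabla\Lambda\cdot(\bar\eta\,j'+\bar j\,\eta').
\end{equation}

Take $\Omega=\{x_2>0\}$, $h=1$, $f>0$ constant, and $J\subset(0,f)$. At wave number $k$ in $x_1$ and frequency $\omega\in(0,f)$, the solutions behave like $e^{\pm\kappa x_2}$ with $\kappa=(k^2+f^2-\omega^2)^{1/2}$. The decaying one satisfies the wall condition iff $\omega\kappa=fk$, that is, iff $\omega=k$. So $\Ran E$ consists of the Kelvin waves
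\[
\psi=\sqrt f\,e^{-fx_2}\,a(x_1)\,(1,1,0),\qquad \supp\hat a\subset J,\qquad \|\psi\|=\|a\|.
\]
Let $\Lambda$ pass from $0$ on the left to $1$ on the right, with bounded gradient supported in $\{|x_1|\le C(1+x_2)\}$. By Eq.\ \eqref{eqn:flux.form}, $\Gamma$ is the compression of multiplication by the function $\int 2fe^{-2fx_2}\partial_1\Lambda\,dx_2$, whose integral over $x_1$ is $1$. Hence
\begin{equation}\label{eqn:Kelvin.flux}
\Tr\bigl(1_\Delta(A)\Gamma\bigr)=\frac{|\Delta|}{2\pi}\qquad\text{for Borel sets }\Delta\subset J.
\end{equation}

\subsection{Index of the Poincar\'e band}\label{sec:Poincare}

Now take $\Omega=\RR^2$ with $h$ and $f>0$ constant, and rescale space so that $h=1$. At wave vector $k=|k|\hat k$, $\hat k=(\cos\alpha,\sin\alpha)$, the symbols of $A$ and $\tilde A$ have eigenvalues $0,\pm\lambda$, where $\lambda=(|k|^2+f^2)^{1/2}$. Their eigenprojections $P(k)$ and $Q(k)$ for $\lambda$, the Poincar\'e band, have ranges spanned by the unit vectors $a_+$ and $a_-$, where
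\[
a_\pm(k)=\frac{e^{\mp i\alpha}}{\sqrt2\,\lambda}\bigl(|k|,\,(\lambda\pm f\sigma)\hat k\bigr).
\]
These vectors are continuous at $k=0$, because $(1\pm\sigma)\hat k=e^{\pm i\alpha}(1,\mp i)$.

\paragraph{Why compare with the time reverse?}
As $|k|\to\infty$, the limit of $P(k)$ depends on the direction, so $P$ has no Chern number. However $a_+-e^{-2i\alpha}a_-\to0$, so $P-Q\to0$. The pair therefore has a relative Chern number, the bulk-difference invariant of \cite{Bal22}. We encode the pair in a single projection by the usual difference construction of $K$-theory (compare \cite{KY}). For any two projections $P,Q$, put
\begin{equation}\label{eqn:double}
W=\begin{pmatrix}Q&1-Q\\1-Q&-Q\end{pmatrix},\qquad \pp=W\bigl(P\oplus(1-Q)\bigr)W=\pp_0+W\bigl((P-Q)\oplus0\bigr)W,
\end{equation}
where $\pp_0=1\oplus0$ and $W=W^*=W^{-1}$.

In our example $\pp(k)\to\pp_0$, so $\pp$ defines a vector bundle on $S^2=\RR^2\cup\{\infty\}$. Over $\RR^2$ it is trivialized by
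\[
\CC^3\ni w\longmapsto W\bigl(a_+\langle a_-,w\rangle\oplus(1-Q)w\bigr).
\]
At infinity this map approaches $w\mapsto(e^{-2i\alpha}Q+1-Q)w\oplus0$, which has determinant $e^{-2i\alpha}$. The Chern number is therefore $\pm2$.

Let $u_0(x)=(x_1+ix_2)/|x|$. After Fourier transformation, $u_0$ is the phase of the Dirac operator on the $k$-plane. The index theorem for this operator says that, for a continuous projection $\pp(k)$ with a limit at infinity, $\pp u_0\pp$ is Fredholm on $\Ran\pp$, with index the Chern number up to a universal sign (\cite{HR}, Chapters 10--11). Thus
\begin{equation}\label{eqn:nu.star}
\nu_*:=\ind(\pp u_0\pp)\in\{2,-2\},
\end{equation}
and $\nu_*$ does not depend on the constants $h,f>0$.

\paragraph{Why not use the Roe algebra directly?}
Steady geostrophic flows give $A$ an infinite-dimensional kernel inside any disc on which $q$ is constant. In addition, a bounded stretch of rough coast can create essential spectrum at non-zero frequencies, as it does for the Neumann Laplacian \cite{HSS}. So functions of $A$ need not be locally compact, even if they are supported in the bulk gap. Both defects will cancel between $A$ and $\tilde A$.

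\section{Locally compact and localized operators}

\subsection{Two ideals}

Fix $\chi\in C_c^\infty(\RR^2)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and let $\chi_r=\chi(\cdot/r)$. We use three algebras of bounded operators on $L^2(\RR^2;\CC^N)$, with limits taken as $r\to\infty$:
\begin{align*}
\cD&=\{T:\ \|[T,\chi_r]\|\to0\},\\
\cC&=\{T\in\cD:\ \chi_rT\text{ and }T\chi_r\text{ are compact for all }r\},\\
\cL&=\{T:\ \|(1-\chi_r)T\|+\|T(1-\chi_r)\|\to0\}.
\end{align*}
The $C^*$-algebra $\cD$ contains all bounded multiplication operators. For $T\in\cD$ and fixed $r$, we have $\chi_rT=\lim_{r'\to\infty}\chi_rT\chi_{r'}$. From this and the definitions, the \emph{locally compact} operators $\cC$ and the \emph{localized} operators $\cL$ are closed ideals of $\cD$. Every element of $\cC\cap\cL$ is compact. The ideal $\cC$ plays the role of the Roe algebra. Operators on $L^2(\Omega;\CC^N)$ are extended by zero to the plane unless we say otherwise.

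\subsection{Functional calculus}

\begin{lem}\label{lem:calculus}
Let $A,A'$ be self-adjoint, and let $X$ be a bounded operator mapping ${\rm Dom}(A')$ to ${\rm Dom}(A)$, such that $Y=AX-XA'$ is bounded. For $g\in C([-\infty,\infty])$, put $Y_g=g(A)X-Xg(A')$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Y_g$ is a norm limit of finite sums of operators $a(A)Ya'(A')$, with $a,a'\in C_0(\RR)$.
\item For each $\epsilon>0$, we have $\|Y_g\|\le\epsilon\|X\|+C_{g,\epsilon}\|Y\|$.
\item If $A,A'$ have no spectrum in $(\omega-\delta,\omega+\delta)$, and $P,P'$ are their spectral projections for $(\omega,\infty)$, then $\|PX-XP'\|\le\|Y\|/2\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
With $\mu=\sqrt{1+s^2}$, write
\[
g_0(t):=\frac t{\sqrt{1+t^2}}=\frac1\pi\int_0^\infty\Bigl(\frac1{t-i\mu}+\frac1{t+i\mu}\Bigr)ds.
\]
Since $(A-z)^{-1}X-X(A'-z)^{-1}=-(A-z)^{-1}Y(A'-z)^{-1}$, the operator $Y_{g_0}$ is a norm convergent integral of terms as in (a), and $\|Y_{g_0}\|\le\|Y\|$. The rule $Y_{g_1g_2}=g_1(A)Y_{g_2}+Y_{g_1}g_2(A')$ gives (a) and (b) for polynomials in $g_0$. These are uniformly dense.

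For (c), we have
\[
PX(1-P')=\int_0^\infty e^{-t(A-\omega)}P\,Y\,(1-P')e^{t(A'-\omega)}\,dt,
\]
which has norm at most $\|Y\|/2\delta$. The same bound holds for $(1-P)XP'$. These two operators have orthogonal ranges and orthogonal initial spaces, and their difference is $PX-XP'$.
\end{proof}

For a shallow water operator, (b) and Eq.\ \eqref{eqn:commutator} show that $g(A)\in\cD$. Then (a) gives
\begin{equation}\label{eqn:localized}
[g(A),\phi]\in\cL,\qquad g(A)\phi-\phi g(A')\in\cL,\qquad\text{if }\nabla\phi\to0\text{ at infinity}.
\end{equation}
In the first statement $\phi\in W^{1,\infty}(\Omega)$. In the second, $\phi\in W^{1,\infty}(\RR^2)$ is supported where $A$ and $A'$ agree.

\section{Shallow water operators on open sets}

No assumption is made on $\partial\Omega$ in this section and the next.

\subsection{Local compactness of the Coriolis term}

The first assertion below is a case of the div--curl lemma \cite{Murat}. What matters is that it can be applied on the whole plane.

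\begin{lem}\label{lem:divcurl}
For $\phi\in C_c(\RR^2)$, the form $(\psi,\psi')\mapsto\langle v,\phi f\sigma v'\rangle$ is compact on ${\rm Dom}(A)$ with its graph norm. Consequently $g(A)-g(\tilde A)\in\cC$ for all $g\in C([-\infty,\infty])$.
\end{lem}
\begin{proof}
Extend $j$ by zero. Functions in $C_c^\infty(\RR^2)$ restrict to $H^1(\Omega)$, so Eq.\ \eqref{eqn:wall} shows that the extension has divergence in $L^2(\RR^2)$, bounded by the graph norm. The form equals $\int_{\RR^2}\phi q\,\bar j\cdot\sigma j'$. By uniform approximation, we may replace $\phi q$ by a function $a\in C_c^\infty(\RR^2)$, which we may take real. Choose $a'\in C_c^\infty(\RR^2)$ equal to $1$ on $\supp a$.

Let $\Pi$ be the projection onto gradients in $L^2(\RR^2;\CC^2)$. Its symbol is $\hat k\hat k^T$, so $\sigma=\Pi\sigma+\sigma\Pi$. The form is therefore
\[
\langle\Pi(aj),\sigma a'j'\rangle+\langle\sigma aj,\Pi(a'j')\rangle.
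\]
The fields $\Pi(aj)$ and $\Pi(a'j')$ are bounded in $H^1(\RR^2)$, and each is paired with an $L^2$ field of fixed compact support. Rellich's theorem on a disc proves compactness.

Put $Y=A-\tilde A=0\oplus2f\sigma$. We have shown that $b(A)\chi_{r'}Yb'(\tilde A)$ is compact when $b,b'$ are resolvent functions, hence for all $b,b'\in C_0(\RR)$. Multiplying by $\chi_r$ on either side and letting $r'\to\infty$ gives $b(A)Yb'(\tilde A)\in\cC$. Now apply Lemma \ref{lem:calculus}(a) with $X=1$.
\end{proof}

\subsection{Relative index of a spectral gap}

Suppose that $A$ has no spectrum in $(\omega-\delta,\omega+\delta)$. Then neither has $\tilde A$. Let $P$ and $Q$ be their spectral projections for $(\omega,\infty)$. Form $\pp$ as in Eq.\ \eqref{eqn:double}, and extend it by $\pp_0$ on the land. Lemma \ref{lem:divcurl} gives $\pp-\pp_0\in\cC$.

Lemma \ref{lem:calculus}(c), applied to the three factors of $\pp$, gives
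\begin{equation}\label{eqn:Lipschitz}
\|[\pp,\phi]\|\le\frac{2c}\delta\|\nabla\phi\|_{L^\infty(\Omega)},\qquad \|\pp\phi-\phi\pp'\|\le\frac{2c}\delta\|\nabla\phi\|_\infty.
\end{equation}
In the first bound, $\phi$ is any bounded measurable function on $\RR^2$ with $\phi|_\Omega\in W^{1,\infty}(\Omega)$. In the second, $A'$ has the same gap and satisfies $\sqrt{h'}\le c$, and $\phi$ is supported where $A$ and $A'$ agree.

Let $u$ be a measurable unimodular function on $\RR^2$. Suppose it is the sum of a bounded function vanishing at infinity and a Lipschitz function whose gradient vanishes at infinity. Then $[\pp,u]=[\pp-\pp_0,u]$ lies in $\cC$, and also in $\cL$ by Eq.\ \eqref{eqn:localized}. So it is compact, and $\pp u\pp$ is Fredholm on $\Ran\pp$.

\begin{dfn}
The \emph{relative index} of the gap is $\nu(A,\omega)=\ind(\pp u_0\pp)$.
\end{dfn}

We may replace $u_0$ by any unimodular $u$ with $u/u_0\to1$ at infinity. Indeed $u=u_0e^{i\vartheta}$ with $\vartheta$ real, bounded and vanishing at infinity, and $u_0e^{it\vartheta}$, $0\le t\le1$, gives a Fredholm homotopy. In particular, $\nu$ does not depend on the choice of origin.

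The index can be read off from one large disc.

\begin{lem}\label{lem:excision}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $A,A'$ have no spectrum in $(\omega-\delta,\omega+\delta)$, let $\sqrt h,\sqrt{h'}\le c$, and suppose that $A,A'$ agree on a disc of radius $R$. If $c/\delta R\le\epsilon_0$, then $\nu(A,\omega)=\nu(A',\omega)$.
\end{lem}
\begin{proof}
Centre the disc at $0$. Choose cutoffs $\phi_1,\phi_2$ supported in it, with gradients $O(1/R)$, such that $\phi_1=1$ on $\{|x|\le R/4\}$ and $\phi_2=1$ on $\supp\phi_1$. Write $\approx$ for equality up to an operator of norm $O(c/\delta R)$. By Eq.\ \eqref{eqn:Lipschitz},
\[
\phi_2\pp\approx\pp\phi_2\approx\phi_2\pp'\approx\pp'\phi_2.
\]
Let $d=u_0\pp\bar u_0-\pp$, and define $d'$ likewise. The gradient of $(1-\phi_1)u_0$ is $O(1/R)$, so $d\approx[\phi_1u_0,\pp]\bar u_0$. Since $\phi_1=\phi_1\phi_2$, it follows that $d\approx d'$ and $d\approx\phi_2d\approx d\phi_2$.

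Now put
\[
V=\begin{pmatrix}\pp&1-\pp\\1-\pp&\pp\end{pmatrix},\qquad \rr=V\bigl(u_0\pp\bar u_0\oplus(1-\pp)\bigr)V=\rr_0+V(d\oplus0)V,\qquad \rr_0=1\oplus0,
\]
and define $V',\rr'$ likewise. As $V\phi_2\approx V'\phi_2$, we get $\rr\approx\rr'$. So $\|\rr-\rr'\|<1$ if $\epsilon_0$ is small.

We use the index of a pair of projections with compact difference \cite{ASS}. It is unitarily invariant and additive, it vanishes for pairs at distance less than $1$, and $\ind(\pp,u_0\pp\bar u_0)$ equals $\ind(\pp u_0\pp)$ up to a fixed sign. Hence
\[
\ind(\pp,u_0\pp\bar u_0)=\ind(\rr_0,\rr)=\ind(\rr_0,\rr')=\ind(\pp',u_0\pp'\bar u_0).\qedhere
\]
\end{proof}

\subsection{Indices of sea and land}

\subsubsection{Open sea: non-zero index}

Variations of $q$ produce Rossby waves at low frequencies. The next definition describes an interval which lies between these and the Poincar\'e band.

\begin{dfn}\label{dfn:bulk.gap}
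An interval $I=(\rho,f_0)$, $0\le\rho<f_0$, is a \emph{bulk gap over} $U\subset\RR^2$ if there is a constant $q_0$ such that
\[
f\ge f_0\quad\text{and}\quad|f-q_0h|\le\rho\qquad\text{on }U.
\]
\end{dfn}

\begin{example}\label{ex:depth}
If $f>0$ is constant and $h_-\le h\le h_+$ on $U$, then $q_0=2f/(h_++h_-)$ gives the bulk gap
\[
I=\Bigl(f\,\frac{h_+-h_-}{h_++h_-},\ f\Bigr).
\]
It is never empty, and it equals $(0,f)$ for a flat bottom. Its lower end is the short-wave frequency of the wave trapped on a step from $h_-$ to $h_+$ \cite{LH}.
\end{example}

\begin{prop}\label{prop:sea}
Let $\Omega=\RR^2$, and let $I$ be a bulk gap over $\RR^2$. Then $I\cap\spec(A)=\emptyset$. If moreover $h$ and $f$ are constant on a set containing arbitrarily large discs, then $\nu(A,\omega)=\nu_*$ for $\omega\in I$.
\end{prop}
\begin{proof}
Let $\omega\in I$. To solve $(A-\omega)(\eta,v)=(a,b)$, substitute $v=(f\sigma-\omega)^{-1}(b-D\eta)$. This leaves a weak equation for $\eta\in H^1(\RR^2)$, with quadratic form
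\[
\int\overline{\nabla\eta}\cdot h(f\sigma-\omega)^{-1}\nabla\eta+\omega|\eta|^2.
\]
On the plane, $\int\overline{\nabla\eta}\cdot\sigma\nabla\eta=0$. Since $q_0>0$, we may therefore subtract $\sigma/q_0$ from the matrix. Its eigenvalues then become
\[
\frac{\omega-(f-q_0h)}{q_0(f-\omega)},\qquad\frac{\omega+(f-q_0h)}{q_0(f+\omega)},
\]
which are bounded below by a positive constant. By the Lax--Milgram theorem $A-\omega$ is onto, and being self-adjoint it is invertible. The last assertion follows from Lemma \ref{lem:excision}, by comparison with the constant coefficient operator of Section \ref{sec:Poincare}.
\end{proof}

\begin{rem}[Model operators]\label{rem:model}
Let $I$ be a bulk gap over an open set $U\subset\Omega$ whose complement contains arbitrarily large discs. Choose $x_0\in U$ and a continuous $\beta\colon\RR^2\to[0,1]$ supported in $U$. Put
\[
(h',f')=\beta\,(h,f)+(1-\beta)\,(h(x_0),f(x_0)).
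\]
The conditions of Definition \ref{dfn:bulk.gap} are convex. So the operator $A'$ on the plane with these coefficients has no spectrum in $I$, and has index $\nu_*$. It agrees with $A$ on the interior of $\{\beta=1\}$.
\end{rem}

\subsubsection{A large piece of land: vanishing index}

A \emph{continuum} is a compact connected set. It need not have interior points or positive area.

\begin{prop}\label{prop:land}
Let $A$ have no spectrum in $(\omega-\delta,\omega+\delta)$. If the land contains a continuum $K$ of diameter greater than $8c/\delta$, then $\nu(A,\omega)=0$.
\end{prop}
\begin{proof}
Let $O$ be the unbounded component of $\CC\setminus K$. Let $\Psi\colon O\to\{|z|>1\}$ be the conformal map with $\Psi(z)=z/\gamma+O(1)$, $\gamma>0$. The capacity $\gamma$ is at least $\frac14{\rm diam}\,K$ \cite{Pommerenke}. The function $F=1/(\gamma\Psi)$ satisfies $|F|\le1/\gamma$ and $F(z)=1/z+O(|z|^{-2})$, so the periods of $F\,dz$ lie in $2\pi i\ZZ$. Define
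\[
u=\exp\Bigl(i\im\int F\,dz\Bigr)\ \text{ on }O,\qquad u=1\ \text{ elsewhere},
\]
with the constant of integration chosen so that $u/u_0\to1$ at infinity. Then $\nu(A,\omega)=\ind(\pp u\pp)$.

Off $K$, and hence on $\Omega$, the function $u$ is smooth with $|\nabla u|\le1/\gamma<\delta/2c$. Eq.\ \eqref{eqn:Lipschitz} gives $\|[\pp,u]\|<1$. Therefore $\pp u\pp$ and its adjoint are bounded below on $\Ran\pp$, and the index is zero.
\end{proof}

\section{Gaplessness along arbitrary coastlines}

\subsection{Gap-filling argument}

Let $I$ be a bulk gap over a disc of radius $R$ in the sea, and let the land contain a continuum of diameter at least $R$. Suppose that $(\omega-\delta,\omega+\delta)\subset I$ contains no spectrum of $A$.

Remark \ref{rem:model} provides a model operator of index $\nu_*$ which agrees with $A$ on a disc of radius $R/2$. If $\delta\ge2c/\epsilon_0R$, Lemma \ref{lem:excision} gives $\nu(A,\omega)=\nu_*$. If $\delta>8c/R$, Prop.\ \ref{prop:land} gives $\nu(A,\omega)=0$. By Eq.\ \eqref{eqn:nu.star}, these cannot both hold. This proves our first main result.

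\begin{thm}\label{thm:gap}
There is an absolute constant $C$ such that the following holds for every open set $\Omega\subset\RR^2$. Let $I$ be a bulk gap over a disc of radius $R$ contained in $\Omega$, and let $\RR^2\setminus\Omega$ contain a continuum of diameter at least $R$. Then every subinterval of $I$ which is disjoint from $\spec(A)$ has length at most $Cc/R$.
\end{thm}

\begin{cor}\label{cor:gapless}
Suppose that $I$ is a bulk gap over arbitrarily large discs in $\Omega$, and that the land contains continua of arbitrarily large diameter. Then $I\subset\spec(A)$. If in addition $h$ and $f$ are constant, then $\spec(A)=\RR$.
\end{cor}
\begin{proof}
The first claim follows by letting $R\to\infty$. For constant coefficients we may take $I=(0,f)$. Plane waves cut off in large discs give $[f,\infty)\subset\spec(A)$, and complex conjugation takes $A$ to $-A$.
\end{proof}

The condition on the land holds whenever it has an unbounded component, for example when $\Omega\ne\RR^2$ is simply connected.

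\subsection{Optimality}

We first record what a mild regularity assumption adds. Call $\Omega$ \emph{tame} if the restriction $H^1(\Omega)\to L^2(\Omega\cap B)$ is compact for every disc $B$. Finite unions of Lipschitz domains are tame.

\begin{lem}\label{lem:tame}
Let $\Omega$ be tame, $J\subset(0,\infty)$ a compact interval, and $E=1_J(A)$. Then $\chi_rE$ is compact for all $r$. In particular, $w(A),w(\tilde A)\in\cC$ for $w\in C_c((0,\infty))$.
\end{lem}
\begin{proof}
The map $\psi\mapsto\chi_r\eta$ is compact on $\Ran E$ by assumption. For $\psi,\psi'\in\Ran E$, let $v''$ be the second component of $A\psi'$. Then
\[
\langle\chi_r^2v,v''\rangle=\langle D^*(\chi_r^2v),\eta'\rangle+\langle v,\chi_r^2f\sigma v'\rangle.
\]
The first form on the right is compact by tameness, and the second by Lemma \ref{lem:divcurl}. As $A$ is invertible on $\Ran E$, the map $\psi\mapsto\chi_rv$ is compact too.
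\end{proof}

\begin{example}\label{ex:disc}
Let $\Omega$ be a disc of radius $R>1/f$, with $h=1$ and $f>0$ constant. The positive spectrum is discrete by Lemma \ref{lem:tame}. An eigenfrequency $\omega\in(0,f)$ has an eigenfunction with $\eta=I_n(\kappa r)e^{\pm in\alpha}$ in polar coordinates. Here $n\ge0$, $\kappa=(f^2-\omega^2)^{1/2}$, and $I_n$ is the modified Bessel function. With $y(z)=zI_n'(z)/I_n(z)>0$, the wall condition requires $\omega\,y(\kappa R)=fn$. So $n\ge1$.

The function $y$ increases, because $I_n$ has non-negative Taylor coefficients, and it satisfies $zy'=z^2+n^2-y^2$. Thus $f^2n^2\le\omega^2(\kappa^2R^2+n^2)$, which means $\omega\ge n/R$. The interval $(0,1/R)$ is therefore free of spectrum, and the order $c/R$ in Theorem \ref{thm:gap} is optimal.
\end{example}

\section{Quantized transport along the coast}

Gaplessness alone would be compatible with a dense set of trapped modes. We now extend Eq.\ \eqref{eqn:Kelvin.flux} to rough coasts. \emph{In this section, $h$ and $f$ are also assumed to be Lipschitz on $\RR^2$.}

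\subsection{Bays and sections}

Write $\DD_r=\{|w|<r\}$ and $\DD_r^+=\DD_r\cap\{\im w>0\}$. A \emph{sector} is a set $S=\{|x|>r_0,\ \alpha_1<\arg x<\alpha_2\}$ with $0<\alpha_2-\alpha_1<\pi$, for some choice of origin.

\begin{dfn}\label{dfn:section}
A \emph{bay} is an injective holomorphic map $\Phi\colon\DD_1^+\to\Omega$ with bounded image, such that $\Phi(K\cap\DD_1^+)$ is closed in $\Omega$ for each compact $K\subset\DD_1$.

A \emph{section} from the bay $\Phi$ to a sector $S\subset\Omega$ is a smooth function $\Lambda\colon\Omega\to[0,1]$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\Lambda$ takes only the values $0$ and $1$ outside $\Phi(\overline{\DD}_{1/2}\cap\DD_1^+)\cup K_0\cup S'$, where $K_0\subset\Omega$ is compact and $S'\subset S$ is the closure of a smaller sector with the same origin;
\item $\Lambda\circ\Phi$ extends smoothly to $\DD_1$;
\item far out in $S$, $\Lambda$ depends only on $\arg x$, and passes from $0$ to $1$ clockwise.
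\end{enumerate}
\end{dfn}

The gradient of a section may be unbounded near the coast.

\begin{example}\label{ex:Jordan}
Let $\Omega\ne\RR^2$ be a simply connected domain containing a sector. Suppose that its Riemann map from the upper half-plane is bounded on some half-disc centred on $\RR$. By Carath\'eodory's theorem \cite{Pommerenke}, this holds whenever $\partial\Omega\cup\{\infty\}$ is locally connected, in particular for every Jordan curve. After an affine change of variable, the restriction to that half-disc is a bay $\Phi$.

Take a smooth simple curve in $\Omega$ which begins as $y\mapsto\Phi(iy)$ and ends as the axis of $S$. It divides $\Omega$ into two parts. A section is obtained by smoothing the indicator function of the appropriate part: use a function of $\re w$ near the start, a function of $\arg x$ far out, and a mollifier in between, joined by a partition of unity.

The section remains a section if an arbitrary closed set of islands, disjoint from $\Phi(\DD_1^+)\cup K_0\cup S$, is removed from $\Omega$.
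\end{example}

From now on we fix a section $\Lambda$, a bulk gap $I$ over $S$, and a compact interval $J\subset I$. We write $E=1_J(A)$. Increasing $r_0$ and enlarging $K_0$, we assume that $S$ is disjoint from the image of $\Phi$. Remark \ref{rem:model} gives a model operator $A'$ which agrees with $A$ on a sector $S''$, with $S'\subset S''\subset S$.

We also fix a tame exhaustion of $\Omega$. Write the open set $\Omega\setminus\Phi(\overline{\DD}_{3/4}\cap\DD_1^+)$ as a union of discs $B_1,B_2,\dots$, and put
\[
\Omega_n=S\cup\Phi\bigl(\DD_{7/8}\cap\{\im w>1/n\}\bigr)\cup B_1\cup\dots\cup B_n,\qquad\Omega_\infty=\Omega.
\]
For finite $n\ge4$, the set $\Omega_n$ is tame and $\Lambda\in W^{1,\infty}(\Omega_n)$. Let $A_n,E_n,\Gamma_n$ be the operators belonging to $\Omega_n$ and $\Lambda|_{\Omega_n}$.

\subsection{Trace of the flux operator}

\begin{lem}\label{lem:decay}
For each $N$, we have $\|1_{B(x,2)}E_n\|\le C_N|x|^{-N}$ for $x\in S'$, uniformly in $n\le\infty$.
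\end{lem}
\begin{proof}
Write $J=[m-a,m+a]$, and choose $b>a$ with $[m-b,m+b]\subset I$. For a cutoff $\phi$ supported in $S''$ and $\psi\in\Ran E_n$,
\[
b\|\phi\psi\|\le\|(A'-m)\phi\psi\|\le\|\phi(A_n-m)\psi\|+c\,\bigl\||\nabla\phi|\psi\bigr\|.
\]
Hence $(b-a)\|\phi E_n\|\le c\|\nabla\phi\|_\infty\|1_{\supp\phi}E_n\|$. For large $x\in S'$, a disc about $x$ of radius proportional to $|x|$ lies in $S''$. Apply the inequality to $N$ nested cutoffs in this disc.
\end{proof}

We use two kinds of \emph{chart} $\Xi\colon G\to\Omega_n$. An interior chart has $G=\DD_{3/4}$ and $\Xi(w)=x+rw$, with image relatively compact in $\Omega_n$. The coastal chart has $G=\DD_{3/4}\cap\{\im w>1/n\}$ and $\Xi=\Phi$, where $1/\infty=0$. Let
\[
\hat\eta=\eta\circ\Xi,\qquad\hat\jmath=(D\Xi)^T\,j\circ\Xi.
\]
By conformality, $\nabla\hat\eta$ and $\hat\jmath$ have the same $L^2$ norms as $\nabla\eta$ and $j$ on $U=\Xi(G)$. The divergence and curl of $\hat\jmath$ are those of $j$, composed with $\Xi$ and multiplied by $|\Xi'|^2$. The convex set $G$ contains the disc $\{|w-i/2|<1/8\}$, on which $|\Xi'|$ is bounded below. So the Poincar\'e inequality gives
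\begin{equation}\label{eqn:Poincare}
\|\hat\eta\|_{H^1(G)}\le C\|\eta\|_{H^1(U)}.
\end{equation}
In particular, $\Lambda$ preserves $H^1(\Omega)$, and Eq.\ \eqref{eqn:flux.form} holds for all $n\le\infty$.

We need three standard facts about the spaces $H^s=H^s(\RR^2)$. For the first two, see \cite{RS}, Chapter 4. The third follows by computing the $L^2$ norm of a kernel.
\begin{enumerate}[label=(S\arabic*)]
\item Multiplication by the indicator function of a half-plane is bounded on $H^s$ for $|s|<1/2$.
\item The product $H^1\times H^{-1/8}\to H^{-1/4}$ is bounded.
\item For $a\in L^2$ and $s>1$, multiplication by $a$ is Hilbert--Schmidt from $L^2$ to $H^{-s}$, with norm $C_s\|a\|_{L^2}$. Likewise, a compactly supported smooth cutoff is Hilbert--Schmidt from $H^1$ to $H^{-1/4}$.
\end{enumerate}

\begin{lem}\label{lem:HS}
For a chart and $\zeta\in C_c^\infty(\DD_{3/4})$, the maps
\[
X_n\psi=1_G\zeta\hat\eta\in H^{3/8},\qquad Y_n\psi=1_G\zeta\hat\jmath\in H^{-1/8}
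\]
are Hilbert--Schmidt on $\Ran E_n$, with norms at most $C\|1_UE_n\|$. The constant is independent of $n\le\infty$ and, for an interior chart, of its centre.
\end{lem}
\begin{proof}
We treat the coastal chart. For an interior chart, omit the reflections. Write $j[\psi]$ for the field $j$ belonging to $\psi$. The second row of $A_n$ reads
\begin{equation}\label{eqn:momentum}
h^{-1}j[A_n\psi]=-i\nabla\eta+q\,\sigma j[\psi].
\end{equation}
Its curl is $\curl(h^{-1}j[A_n\psi])=-i\dv(qj[\psi])$. Now $h$ and $q$ are Lipschitz, and $A_n^{\pm1}$ are uniformly bounded on $\Ran E_n$. So $\eta$, $\nabla\eta$, $j$, $\dv j$ and $\curl j$ all have $L^2(U)$ norms at most $M\|\psi\|$, where $M=C\|1_UE_n\|$.

\emph{The map $Y_n$.} Let $m=1_G\zeta\hat\jmath$. Let $\iota$ be the reflection in the line $\im w=1/n$, and put $\tilde m=m+\iota^*m$, pulling back $m$ as a $1$-form. We claim that $\dv\tilde m$ and $\curl\tilde m$ have no singular part on that line.

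If $\phi\in C_c^\infty(\DD_{3/4})$, then $\phi\circ\Phi^{-1}$ on $U$, extended by zero, lies in $H^1(\Omega_n)$. This uses the closedness condition in Definition \ref{dfn:section} and the finite area of $U$. So Eq.\ \eqref{eqn:wall} proves the claim for the divergence. Testing $\curl\tilde m$ against $\phi$ amounts to testing $\curl m$ against $\phi-\phi\circ\iota$. This function vanishes on the line. On the upper side it is therefore a limit, in $H^1$ and boundedly pointwise, of functions supported away from the line. Since the curl of $m$ is integrable on $G$, the claim follows for the curl.

Thus $\tilde m$, $\dv\tilde m$ and $\curl\tilde m$ are finite sums of products $ab$ and their reflections. Here $a$ is $1_G$ or $1_G|\Phi'|$, while $b$ depends linearly on $\psi$ and $\|b\|_{L^2}\le CM\|\psi\|$. We have $\|1_G\Phi'\|_{L^2}^2=|U|\le|\Phi(\DD_1^+)|<\infty$. By (S3), all three are Hilbert--Schmidt maps into $H^{-9/8}$. Hence $\psi\mapsto\tilde m$ is Hilbert--Schmidt into $H^{-1/8}$. By (S1) so is $Y_n$, with norm at most $CM$.

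\emph{The map $X_n$.} Pull-back by $\Phi$ commutes with $\sigma$, so Eq.\ \eqref{eqn:momentum} gives
\[
1_G\zeta\nabla\hat\eta=i\,(h^{-1}\circ\Phi)\,Y_nA_n\psi-i\,(q\circ\Phi)\,\sigma Y_n\psi.
\]
The two coefficients are bounded in $H^1(G)$, again because $|U|$ is bounded. They extend to $H^1(\RR^2)$ with uniform bounds, since the sets $G$ are uniformly Lipschitz. By (S2), the map $\psi\mapsto1_G\zeta\nabla\hat\eta$ is Hilbert--Schmidt into $H^{-1/4}$. The same is true of $1_G\zeta\hat\eta$ and $1_G\hat\eta\nabla\zeta$: extend $\hat\eta$ using Eq.\ \eqref{eqn:Poincare}, then apply (S3) and (S1).

So the even extension of $\zeta\hat\eta$ across the line, and its gradient, are Hilbert--Schmidt into $H^{-1/4}$. The even extension is therefore Hilbert--Schmidt into $H^{3/4}$. A last use of (S1) gives the assertion for $X_n$.
\end{proof}

\begin{prop}\label{prop:trace}
The operator $\Gamma_n$ is trace class for all large $n$ and for $n=\infty$. For $\varphi$ continuous, real, and supported in the interior of $J$,
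\[
\Tr\bigl(\varphi(A_n)\Gamma_n\bigr)\longrightarrow\Tr\bigl(\varphi(A)\Gamma\bigr).
\]
\end{prop}
\begin{proof}
Split $\nabla\Lambda$ by a partition of unity into one piece supported in the coastal chart and countably many supported in interior charts. All but finitely many of the latter can be taken of a fixed size, with centres $x_k$ in a separated subset of $S'$ and with uniformly bounded cutoffs. For large $n$, all the interior charts lie in $\Omega_n$.

By Eq.\ \eqref{eqn:flux.form} and conformal invariance, the $k$-th piece of $\Gamma_n$ is the form $b_k(X_n\psi,Y_n\psi')$ plus its adjoint, where
\[
b_k(\xi,\xi')=\int\bar\xi\,a_k\cdot\xi'.
\]
Here $a_k\in C_c^\infty(\DD_{3/4};\RR^2)$ does not depend on $n$, and $\zeta=1$ on $\supp a_k$. The form $b_k$ is bounded on $H^{3/8}\times H^{-1/8}$. By Lemmas \ref{lem:HS} and \ref{lem:decay}, each piece is trace class, and the trace norms are $O(|x_k|^{-4})$ uniformly in $n$. This proves the first assertion, and reduces the second to a single piece.

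Next we show that $\varphi(A_n)\to\varphi(A)$ strongly. For $z\notin\RR$ and $\psi_0\in L^2(\Omega;\CC^3)$, let $(\eta_n,v_n)=(A_n-z)^{-1}(\psi_0|_{\Omega_n})$. These vectors are bounded, and so are the norms $\|\nabla\eta_n\|_{L^2(\Omega_n)}$. Any weak limit $(\eta,v)$ has $\eta\in H^1(\Omega)$ and satisfies the second row of $(A-z)(\eta,v)=\psi_0$. Functions in $H^1(\Omega)$ restrict to $H^1(\Omega_n)$, so the first row and Eq.\ \eqref{eqn:wall} pass to the limit as well. Thus the resolvents $R_n$ converge weakly. The identity $\im z\,\|R_n\psi_0\|^2=\im\langle\psi_0,R_n\psi_0\rangle$ makes the convergence strong, and the claim follows.

Finally, $b_k$ is a compact form, since $3/8>1/8$ and $a_k$ has compact support. In the coastal chart, restrict it to distributions supported in $\{\im w\ge0\}$. No non-zero element of $H^s$, $s>-1/2$, is supported on a line. So test functions supported in $\{\im w>0\}$ are dense in the duals of the two restricted spaces. Therefore $b_k$ is a norm limit of finite-rank forms built from such test functions. In an interior chart the same holds with arbitrary test functions.

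For each of these finite-rank forms and large $n$, the corresponding trace is a finite sum of matrix elements of $\varphi(A_n)$ between fixed vectors with compact support in $\Omega$. It therefore converges. By Lemma \ref{lem:HS}, the error made in replacing $b_k$ is small uniformly in $n$.
\end{proof}

\subsection{Delocalized index on a tame sea}\label{sec:tame.index}

Fix a large finite $n$, and drop it from the notation in this subsection. By Corollary \ref{cor:gapless}, we cannot expect a spectral gap at which to define $\pp$. As in \cite{KLT}, we use a smooth spectral function instead. It is not a projection, but it approaches the projection of the model operator in the open sea.

Let $\theta\colon\RR\to[0,\pi/2]$ be smooth and increase from $0$ to $\pi/2$, with $\theta'$ supported in the interior of $J$. Put $g=\sin^2\theta$ and
\[
W=\begin{pmatrix}\sin\theta(\tilde A)&\cos\theta(\tilde A)\\\cos\theta(\tilde A)&-\sin\theta(\tilde A)\end{pmatrix},\qquad\pp=W\bigl(g(A)\oplus(1-g(\tilde A))\bigr)W.
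\]
Then $0\le\pp\le1$. For the model operator $A'$, the same formula gives the projection $\pp'$ of Eq.\ \eqref{eqn:double}. The entries of $W(g(\tilde A)\oplus(1-g(\tilde A)))W-\pp_0$ are functions of $\tilde A$ supported in $J$. So Lemmas \ref{lem:divcurl} and \ref{lem:tame} give $\pp-\pp_0\in\cC$. We write $\equiv$ for equality modulo compact operators.

The following observation will be used twice. Let $X,Y$ be bounded and self-adjoint, with $[X,Y]\equiv0$ and with joint essential spectrum in the boundary of a rectangle. If $F$ is continuous and non-vanishing on that boundary, and $z_0$ is an interior point, then
\begin{equation}\label{eqn:winding}
\ind F(X,Y)={\rm wind}(F)\cdot\ind(X+iY-z_0).
\end{equation}
Indeed, $F(X,Y)$ is defined in the Calkin algebra, and $F$ is homotopic to a power of $z-z_0$.

\begin{lem}\label{lem:edge.index}
Let $U=e^{2\pi ig(A)}$. Then $1+\Lambda(U-1)$ is Fredholm, with index $\nu_*/2$.
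\end{lem}
\begin{proof}
Let $w$ be continuous and supported in $J$. The function $\Lambda^2-\Lambda$ vanishes outside the union of $S'$ and a bounded set. So Lemmas \ref{lem:tame} and \ref{lem:decay}, together with Eq.\ \eqref{eqn:localized}, give
\begin{equation}\label{eqn:compact}
w(A)(\Lambda^2-\Lambda)\equiv0,\qquad[w(A),\Lambda]\equiv0.
\end{equation}
The same holds for $\tilde A$, by conjugation with $\Theta$. Also $[W,\Lambda]\in\cL$ and $[\pp,\Lambda]\in\cC\cap\cL$. Since $\pp^2-\pp=W(w(A)\oplus w(\tilde A))W$ with $w=g^2-g$, we obtain
\[
[\pp,\Lambda]\equiv0,\qquad(\pp^2-\pp)(\Lambda^2-\Lambda)\equiv0.
\]
So the joint essential spectrum of $(\pp,\Lambda)$ lies in the boundary of $[0,1]^2$. On this boundary, the functions $1+t(e^{2\pi is}-1)$ and $1+s(e^{2\pi it}-1)$ of $(s,t)$ have winding numbers $-1$ and $1$. With $u=e^{2\pi i\Lambda}$, Eq.\ \eqref{eqn:winding} gives
\begin{equation}\label{eqn:swap}
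\ind\bigl(1+\Lambda(e^{2\pi i\pp}-1)\bigr)=-\ind\bigl(1+\pp(u-1)\bigr).
\end{equation}

\emph{The left side.} We have $e^{2\pi i\pp}=W(U\oplus\Theta U\Theta)W$ and $U-1\in\cC$. With $T=1+\Lambda(U-1)$, it follows that
\[
1+\Lambda(e^{2\pi i\pp}-1)\equiv W(T\oplus\Theta T\Theta)W.
\]
So $T$ is Fredholm, and the left side of Eq.\ \eqref{eqn:swap} is $2\ind T$.

\emph{The right side.} Extend $\pp$ by $\pp_0$ and $u$ by $1$ on the land, which does not change the index. Let $\beta$ be a smooth cutoff supported in $S''$, equal to $1$ far out on $S'$, with $\nabla\beta\to0$. Eq.\ \eqref{eqn:localized} gives $(\pp-\pp')\beta\in\cL$. The function $(1-\beta)(u-1)$ has bounded support, and $\pp-\pp'\in\cC$. Hence $(\pp-\pp')(u-1)\equiv0$.

Outside a bounded set, $u$ is a smooth function of $\arg x$ with winding number $-1$. Thus $u=\bar u_0e^{i\vartheta}$, where $\vartheta$ is real and bounded, and is a smooth function of $\arg x$ far out. All the functions $\bar u_0e^{it\vartheta}$ commute with $\pp'$ modulo compact operators. Therefore
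\[
\ind\bigl(1+\pp(u-1)\bigr)=\ind(\pp'u\pp')=\ind(\pp'\bar u_0\pp')=-\nu_*.\qedhere
\]
\end{proof}

To convert this index into a flux, we use the trace formula of Helton--Howe and Carey--Pincus \cite{HH,CP}. It states that if $X,Y$ are bounded and self-adjoint with trace class commutator, there is a compactly supported $\xi\in L^1(\RR^2)$ such that
\[
\Tr\,i[p(X),Y]=\frac1{2\pi}\iint p'(s)\,\xi(s,t)\,ds\,dt
\]
for all polynomials $p$. Off the essential spectrum of $X+iY$, the function $\xi(s,t)$ equals $\ind(X+iY-s-it)$ up to a universal sign.

\begin{prop}\label{prop:tame.flux}
There is a universal sign $\varepsilon$ such that $\Tr(\varphi(A)\Gamma)=\frac\varepsilon{2\pi}\int_J\varphi$ for all $\varphi\in C(J)$.
\end{prop}
\begin{proof}
Take $X=AE$ and $Y=E\Lambda E$ on $\Ran E$. Their commutator is trace class by Prop.\ \ref{prop:trace}. By Eq.\ \eqref{eqn:compact}, $w(X)(Y^2-Y)\equiv0$ for all continuous $w$ on $\RR$ supported in $J$. So the joint essential spectrum lies in the boundary of $J\times[0,1]$.

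Eq.\ \eqref{eqn:compact} also gives $1+\Lambda(U-1)\equiv\bigl(1+Y(e^{2\pi ig(X)}-1)\bigr)\oplus1$ on $\Ran E\oplus\Ran(1-E)$. By Lemma \ref{lem:edge.index} and Eq.\ \eqref{eqn:winding}, the index of $X+iY-z_0$ is $-\nu_*/2=\pm1$ for $z_0$ inside the rectangle. It is $0$ outside. Thus $\xi=\varepsilon1_{J\times[0,1]}$ almost everywhere, with a universal sign $\varepsilon$.

By cyclicity, $\Tr\,i[p(X),Y]=\Tr(p'(X)\Gamma)$. This proves the claim for polynomials, which are dense in $C(J)$.
\end{proof}

\subsection{Return to the rough coast}

We now let $n\to\infty$. By Props.\ \ref{prop:trace} and \ref{prop:tame.flux}, the finite signed measure $\Delta\mapsto\Tr(1_\Delta(A)\Gamma)$ for the sea $\Omega$ is $\varepsilon/2\pi$ times Lebesgue measure on the interior of $J$. Enlarging $J$ within $I$ does not change this measure on the original interval, so the endpoints carry no mass. The half-plane is one of the seas to which this applies, so Eq.\ \eqref{eqn:Kelvin.flux} shows that $\varepsilon=1$.

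Let $N$ be a Lebesgue null set carrying the singular part of the spectral measure of $A$. If $\Delta\subset J$ has positive measure, then $\Tr(1_{\Delta\setminus N}(A)\Gamma)\ne0$. So the absolutely continuous part of $1_\Delta(A)$ is non-zero. We have proved our second main result.

\begin{thm}\label{thm:flux}
Let $h$ and $f$ be Lipschitz. Let $\Lambda$ be a section from a bay of $\Omega$ to a sector $S\subset\Omega$, and let $I$ be a bulk gap over $S$. Then for each compact interval $J\subset I$, the flux operator $\Gamma$ is trace class, and
\[
\Tr\bigl(1_\Delta(A)\Gamma\bigr)=\frac{|\Delta|}{2\pi}\qquad\text{for all Borel sets }\Delta\subset J.
\]
Every subset of $I$ of positive measure carries absolutely continuous spectrum of $A$. In particular, $I\subset\spec_{\rm ac}(A)$.
\end{thm}

\begin{rem}
The scope of the two theorems is as follows.
\begin{itemize}
\item Theorem \ref{thm:flux} holds for every sea which contains a sector with a bulk gap and is bounded by a Jordan curve through infinity (Example \ref{ex:Jordan}). The curve may have positive area. Islands are unrestricted away from the bay, the section and the sector.
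\item No smallness or homogeneity of the disorder is needed. For constant $f$, Example \ref{ex:depth} provides a bulk gap for any bounds on the depth. The theorem applies to each realization of a random coast and bottom satisfying its hypotheses, so these cannot produce Anderson localization on any subinterval of $I$. Singular spectrum may coexist with the absolutely continuous part.
\item Outside the discs or the sector, the coefficients need not satisfy Definition \ref{dfn:bulk.gap}. For example, $f$ may vanish near the coast. If $f$ is negative in the open sea, time reversal gives the same results with the opposite flux.
\item The assumption $\inf h>0$ makes the coast a vertical wall. Beaches on which the depth tends to zero are not covered, since $q=f/h$ is then unbounded.
\end{itemize}
\end{rem}

\subsection{Comparison with regularized and half-plane approaches}\label{sec:comparison}

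With odd viscosity, the Poincar\'e band has Chern number $\pm2$ when viscosity and rotation have the same sign, while the inviscid wall carries a single wave. The papers \cite{TDV,GJT,TT,GT} analyze, for a straight wall, how the viscous boundary conditions affect the count of modes. In our argument the number $2$ belongs to the pair $(A,\tilde A)$. Time reversal divides it equally between the two operators in Lemma \ref{lem:edge.index}, which gives one wave per coast. A different restoration of the correspondence, for an incompressible model with bounded spectrum, is given in \cite{OVD}.

Relative invariants of pairs of Hamiltonians are used for interfaces in \cite{Bal22}, and for half-spaces in \cite{KS}. The latter paper applies them to a shallow water wall with non-zero odd viscosity and Dirichlet conditions. The formula of \cite{Bal26} allows very general boundary conditions on a half-plane, but assumes that the operator is elliptic. Lemma \ref{lem:divcurl} shows that the inviscid pair can be compared in the same relative way on every open set, at the price of using the physical boundary condition. Some continuity of the coefficients is needed: along a straight interface, a jump of $f$ is known to change the number of modes \cite{BY}.

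For lattice models, gap-filling along curved boundaries is proved in \cite{DZ} when both sides contain arbitrarily large discs, and absolutely continuous edge spectrum is deduced from an index in \cite{BW}. Prop.\ \ref{prop:land} replaces the discs on one side by continua. The trace class estimates, which on a lattice follow from decay away from the edge, require Lemma \ref{lem:HS} here. That lemma uses nothing about the coast except that the bay has finite area.

\end{document}
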